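# An elementary proof of the asymptotic local–global principle for subgroups of SL(2,ℤ) with parabolics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Λ be a non-elementary subgroup of SL(2,ℤ) containing a parabolic element. We give a short proof that almost every admissible integer has the form ⟨vγ, w⟩ with γ ∈ Λ, with a power-saving bound on the exceptions. The proof is a second moment estimate for a family of residue classes. Its only outside inputs are the divisor bound and Mertens' estimates.

## 1. Introduction

Let $\Lambda\le \mathrm{SL}(2,\mathbb Z)$, and let $v,w\in\mathbb Z^2$ be primitive. Define the sets of *represented* and *admissible* integers by
$$
\mathcal S=\{\langle v\gamma,w\rangle:\gamma\in\Lambda\},\qquad \mathcal A=\bigcap_{q\ge1}(\mathcal S+q\mathbb Z).
$$

**Theorem.** *Suppose that $\Lambda$ is non-elementary and contains a parabolic element. Then $\mathcal A=\mathcal S+M\mathbb Z$ for some integer $M\ge1$. If $c$ is the proportion of residue classes modulo $M$ that lie in $\mathcal A$, then for some $\eta>0$,*
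$$
\#(\mathcal S\cap[-N,N])=2cN+O(N^{1-\eta}).
$$

### Previous results

Bourgain and Kontorovich [3] proved a result of this kind for finitely generated free groups without parabolics whose critical exponent satisfies $\delta>0.99995$.

Zhang [10, Theorem 1.2] proved the Theorem for finitely generated groups with parabolics and $\delta>593/594$. (Such groups are non-elementary, since elementary groups have $\delta\le1/2$.) His proof uses the circle method, strong approximation, Gamburd's spectral gap [7], the sector counts of Bourgain, Kontorovich and Sarnak [4], and the singular series analysis of [3].

Kontorovich and Zhang [9] later removed the condition on $\delta$. They also treated arbitrary linear forms in the matrix entries, such as the trace. Their proof uses the circle method with the counts of [4], the uniform spectral gap of [2, 5], an effective Nullstellensatz, and bounds for exponential and character sums.

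### What is new

The statement above contains Zhang's theorem in full, and is the bilinear case of the result of [9]. Our contribution is the proof. It uses no Fourier analysis, spectral theory, expansion, asymptotic orbit counting or singular series. It also avoids strong approximation: the periodicity of $\mathcal A$ is a by-product of the argument. We do not optimize $\eta$.

As in [10], we start from the fact that a parabolic element produces whole residue classes of represented integers. Up to fixed factors, each point $(x,y)$ of the orbit of $w$ gives the class $x \bmod y$.

The new step is to use only points for which $0<x\le T$ and $y$ has no prime factor $\le T$. Two such classes with different values of $x$ are **either independent or disjoint**, because a common prime factor of their moduli is too large to divide $x-x'$. So only the terms with $x=x'$ need to be estimated in the variance, and no equidistribution is required. A second parabolic supplies enough of these points.

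Section 2 carries this out. Section 3 deduces the Theorem. Section 4 proves the one classical sieve estimate that we use, so that the paper is self-contained.

### Conventions

We quote only the following facts [8, Theorems 315, 425, 429], where $\tau$ is the divisor function and $p$ denotes a prime:
$$
\tau(n)\ll_\varepsilon n^\varepsilon,\qquad \sum_{p\le T}\frac{\log p}{p}=\log T+O(1),\qquad \prod_{p\le T}\Big(1-\frac1p\Big)^{-1}\ll\log T .
$$

A set of integers is *sparse* if it has $O(N^{1-\eta})$ elements in $[-N,N]$ for some $\eta>0$. *Almost every* means "outside a sparse set". A finite union of sparse sets is sparse, and a sparse set contains no residue class. A positive integer is *$T$-rough* if it has no prime factor $\le T$.

For an integer $K\ge1$, put
$$
G_K=\left\langle\begin{pmatrix}1&K\\0&1\end{pmatrix},\begin{pmatrix}1&0\\K&1\end{pmatrix}\right\rangle .
$$
The orbit $G_K(a,b)$ consists of the pairs obtained from $(a,b)$ by repeating the *moves*
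$$
(x,y)\mapsto(x+Kty,\;y),\qquad (x,y)\mapsto(x,\;y+Ktx)\qquad(t\in\mathbb Z).
$$
These moves preserve $\gcd(x,y)$ and the residues of $x$ and $y$ modulo $K$.

## 2. Covering almost every integer

The first lemma is an elementary form of Beardon's theorem [1] that a non-elementary group with a parabolic has $\delta>1/2$.

**Lemma 1.** *Let $\mathcal O$ be the $G_K$-orbit of a nonzero integer vector, and let*
$$
\mathcal P(T)=\{(x,u)\in\mathcal O:0<u<x\le T\}.
$$
*There is $\kappa>0$ such that, for all large $T$,*
$$
\Sigma(T):=\sum_{(x,u)\in\mathcal P(T)}\frac1x\gg T^\kappa .
$$

*Proof.* Using the moves, we can make both coordinates positive and then make the first exceed the second. Hence $\Sigma(T_0)>0$ for some $T_0$.

Since the harmonic series diverges, there is an integer $H$ with $\sum_{t\le H}1/(2Kt)\ge2$. For $(x,u)\in\mathcal P(T)$ and $1\le s,t\le H$, put
$$
u'=u+Ksx,\qquad x'=x+Ktu'.
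$$
Then $(x',u')\in\mathcal O$ and
$$
0<u<x<u'<x'\le(2Ks)(2Kt)\,x.
$$
Dividing $x'$ by $u'$ with remainder recovers $x$ and $t$. Dividing $u'$ by $x$ then recovers $u$ and $s$. So the pairs $(x',u')$ are distinct, and with $C=(2KH)^2$ we get
$$
\Sigma(CT)\ge\Big(\sum_{t\le H}\frac1{2Kt}\Big)^2\,\Sigma(T)\ge4\,\Sigma(T).
$$
Since $\Sigma$ is nondecreasing, iteration proves the lemma with $\kappa=\log4/\log C$. ∎

The second lemma is a weak form of Brun's classical lower bound. It is proved in Section 4.

**Lemma 2.** *Let $T$ be sufficiently large, let $u,q$ be coprime positive integers, and let $X\ge T^{51}$ be an integer. Then $\gg X/\log T$ of the numbers $u+qt$ with $0\le t<X$ are $T$-rough. All constants are absolute.*

We now come to the main step.

**Proposition 3.** *Let $K,\alpha\ge1$ and $a,b$ be integers with $\gcd(b,Ka)=1$. For almost every integer $n$, there is $(x,y)\in G_K(a,b)$ with $y>0$ and*
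$$
n\equiv\alpha x\pmod y.
$$

*Proof.* Let $I$ be a set of $N$ consecutive integers, and put
$$
T=\lfloor N^{1/107}\rfloor,\qquad Y=T^{53}.
$$
We take $N$ large, so that in particular $T\ge\max(K,\alpha)$. Let $\mathcal P(T)$ and $\kappa$ be as in Lemma 1 for the orbit $\mathcal O=G_K(a,b)$.

*The residue classes.* Let $\Omega\subset\mathcal O$ be the set of pairs $(x,y)$ such that $1\le y\le Y$, the integer $y$ is $T$-rough, and
$$
y\equiv u\pmod{Kx}\quad\text{for some }(x,u)\in\mathcal P(T).
$$
The pair $(x,y)$ determines $u$, because $0<u<x$. Every $(x,u)\in\mathcal O$ has $\gcd(u,Kx)=1$. So Lemma 2 applies with $q=Kx$ and $X=\lfloor Y/(Kx)\rfloor\ge T^{51}$. Together with Lemma 1, it gives
$$
Z:=\#\Omega\;\gg\sum_{(x,u)\in\mathcal P(T)}\frac{Y}{x\log T}\;\gg\;\frac{YT^\kappa}{\log T}.\tag{1}
$$
Define
$$
F(n)=\sum_{(x,y)\in\Omega}y\cdot\mathbf 1\{n\equiv\alpha x \ (\mathrm{mod}\ y)\}.
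$$
It suffices to bound the number of $n\in I$ with $F(n)=0$.

*First moment.* A class modulo $y$ has $N/y+O(1)$ elements in $I$. Hence
$$
\sum_{n\in I}F(n)=NZ+O(YZ).\tag{2}
$$

*Second moment.* Take $(x,y),(x',y')\in\Omega$, and let $g=\gcd(y,y')$. The classes $\alpha x \bmod y$ and $\alpha x' \bmod y'$ are disjoint unless $g\mid\alpha(x-x')$. If they meet, they meet in one class modulo $yy'/g$, and the pair contributes at most $Ng+Y^2$ to $\sum_{n\in I}F(n)^2$.

If $x\ne x'$, every prime factor of $\alpha(x-x')$ is at most $T$, while $g$ is $T$-rough. So the classes can meet only when $g=1$.

For the pairs with $x=x'$, fix $(x,y)$ and use the divisor bound:
$$
\sum_{y'\le Y}\gcd(y,y')\le\sum_{g\mid y}g\cdot\frac Yg=Y\tau(y)\ll YT^{\kappa/2}.
$$
Adding the two cases gives
$$
\sum_{n\in I}F(n)^2\le NZ^2+O\big(NZYT^{\kappa/2}+Y^2Z^2\big).\tag{3}
$$

*Conclusion.* By (2) and (3),
$$
\sum_{n\in I}(F(n)-Z)^2\ll NZYT^{\kappa/2}+Y^2Z^2 .
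$$
Each $n$ with $F(n)=0$ contributes $Z^2$ to the left side. By (1), the number of such $n$ is therefore
$$
\ll\frac{NYT^{\kappa/2}}{Z}+Y^2\ll NT^{-\kappa/2}\log T+N^{106/107}.
$$
This is $O(N^{1-\eta})$ for some $\eta>0$. ∎

## 3. Proof of the Theorem

We first treat the group $G_J$ and the form $x+y$. It is important that the modulus $M_0$ below does not depend on the orbit.

**Proposition 4.** *For each integer $J\ge1$ there is an integer $M_0\ge1$ with the following property. If $\gcd(a,b)=1$, then almost every $n\equiv a+b\pmod{M_0}$ equals $x+y$ for some $(x,y)\in G_J(a,b)$.*

*Proof.* Let $L=J+1$, let $k\geq 1$ be the number of primes dividing $JL$, and put
$$
\Delta=\prod_{0\le i<j\le k}(L^j-L^i),\qquad M_0=L^kJ\Delta .
$$

*Choosing a starting point.* For $0\le j\le k$, put $b_j=b-(L^j-1)a$. Since $J\mid L^j-1$, the pair $(a,b_j)$ lies in $G_J(a,b)$. For $i<j$, the number $\gcd(b_i,b_j)$ divides $(L^j-L^i)a$ and is coprime to $a$. It therefore divides $\Delta$.

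Consequently, each prime $p\mid JL$ divides at most one $b_j$ to a higher power than it divides $\Delta$. There are $k$ such primes and $k+1$ indices, so for some $j$ this happens for none of them. For this $j$ we have $b_j\ne0$, and we can write
$$
b_j=db',\qquad d\mid\Delta,\qquad \gcd(b',JL)=1,
$$
where $d>0$ is composed of primes dividing $JL$. Put
$$
\alpha=L^j,\qquad K=\alpha Jd .
$$
Then
$$
K\mid M_0,\qquad \gcd(b',Ka)=1,\qquad \alpha a+db'=a+b.\tag{4}
$$

*Producing residue classes.* Let $(x,y)\in G_K(a,b')$ with $y>0$. Since $Jd\mid K$, the map $(x,y)\mapsto(x,dy)$ turns moves of $G_K$ into moves of $G_J$. It sends $(a,b')$ to $(a,b_j)$, so $(x,dy)\in G_J(a,b)$.

For $t\in\mathbb Z$, let $x_t=x+Jtdy$. Since $J\mid\alpha-1$, two further moves show that
$$
\big(x_t,\;dy+(\alpha-1)x_t\big)\in G_J(a,b).
$$
The sum of these coordinates is $\alpha x+dy+tKy$. Thus every integer in the class $\alpha x+dy \bmod Ky$ has the required form.

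Now $(x,y)\equiv(a,b')\pmod K$, and in particular $\gcd(y,K)=1$. By (4) and the Chinese remainder theorem, the class just found consists of the integers $n$ with
$$
n\equiv a+b\pmod K,\qquad n\equiv\alpha x\pmod y .
$$
The first condition holds whenever $n\equiv a+b\pmod{M_0}$. By Proposition 3, almost every $n$ satisfies the second for some $(x,y)\in G_K(a,b')$ with $y>0$. ∎

**Proof of the Theorem.** Regard $w$ as a column vector and put $\ell(z)=\langle v,z\rangle$, so that $\mathcal S=\ell(\Lambda w)$.

*Change of coordinates.* The square of a parabolic element of $\Lambda$ is a nontrivial unipotent matrix, and it fixes a rational line pointwise. Since $\Lambda$ is non-elementary, this line has an infinite $\Lambda$-orbit. Choose two distinct lines in that orbit, neither equal to $\ker\ell$. Choose rational vectors $f_1,f_2$ on them with $\ell(f_1)=\ell(f_2)=1$. Each $f_i$ is fixed by a nontrivial unipotent element of $\Lambda$.

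For a suitable integer $D\ge1$, every $z\in\mathbb Z^2$ can be written as $z=(xf_1+yf_2)/D$ with $x,y\in\mathbb Z$. Then
$$
(x,y)=Bz,\qquad \ell(z)=\frac{x+y}{D},
$$
where $B$ is a fixed nonsingular integer matrix. In these coordinates, the two unipotent elements are
$$
\begin{pmatrix}1&r_1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\r_2&1\end{pmatrix},\qquad r_1,r_2\in\mathbb Q\setminus\{0\}.
$$
Taking powers gives $G_J\subset B\Lambda B^{-1}$ for some $J\ge1$. Let $M_0$ be as in Proposition 4, and put $M=|\det B|\,M_0$.

*Almost all of $\mathcal S+M\mathbb Z$ is represented.* Let $s=\ell(z)$ with $z\in\Lambda w$. Write $Bz=h\cdot(a,b)$ with $h\ge1$ and $\gcd(a,b)=1$. Since $z$ is primitive, multiplying by the adjugate of $B$ shows that $h\mid\det B$.

If $n\equiv s\pmod M$, then $Dn/h$ is an integer congruent to $Ds/h=a+b$ modulo $M_0$. By Proposition 4, for almost every such $n$ we have $Dn/h=x+y$ for some $(x,y)\in G_J(a,b)$. The vector $B^{-1}(hx,hy)$ then lies in $\Lambda z=\Lambda w$, and $\ell$ takes the value $n$ on it.

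So almost every $n\equiv s\pmod M$ lies in $\mathcal S$. There are only finitely many classes modulo $M$, and hence
$$
(\mathcal S+M\mathbb Z)\setminus\mathcal S\quad\text{is sparse.}\tag{5}
$$

*The admissible set.* By definition, $\mathcal A\subset\mathcal S+M\mathbb Z$. Conversely, let $n\in\mathcal S+M\mathbb Z$ and $q\ge1$. The class $n+qM\mathbb Z$ lies in $\mathcal S+M\mathbb Z$ and is not sparse, so by (5) it meets $\mathcal S$. Hence $n\in\mathcal S+q\mathbb Z$.

This proves $\mathcal A=\mathcal S+M\mathbb Z$. In particular, $\#(\mathcal A\cap[-N,N])=2cN+O(1)$, and the Theorem follows from (5). ∎

## 4. Proof of Lemma 2

We use Selberg's lower bound sieve (see [6, Chapter 7]) with a simple choice of weights.

Let $P$ be the product of the primes $p\le T$ that do not divide $q$. Since $\gcd(u,q)=1$, the number $u+qt$ is $T$-rough exactly when it is coprime to $P$. Put
$$
R=T^{12},\qquad V=\sum_{r\mid P}\frac1{\varphi(r)}=\prod_{p\mid P}\Big(1-\frac1p\Big)^{-1},\qquad \sigma=\sum_{p\mid P}\frac{\log p}{p\log R}.
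$$
By Mertens' estimates, $1\le V\ll\log T$, and $\sigma\le1/6$ for large $T$.

For $p\mid P$, let $\xi_p(y)=-1$ if $p\mid y$, and $\xi_p(y)=1/(p-1)$ otherwise. For $r\mid P$, let $\xi_r=\prod_{p\mid r}\xi_p$. Write $\mathbb E$ for the average over $y \bmod P$. The $\xi_p$ are independent, with mean $0$ and mean square $1/(p-1)$. So the $\xi_r$ are orthogonal, and $\mathbb E\,\xi_r^2=1/\varphi(r)$.

Define
$$
\lambda_r=\max\Big(0,\,1-\frac{\log r}{\log R}\Big),\qquad W=\sum_{r\mid P}\lambda_r\xi_r,\qquad f(y)=W(y)^2\Big(1-\sum_{p\mid P}\mathbf 1_{p\mid y}\Big).
$$
If $\gcd(y,P)>1$, then $f(y)\le0$. If $\gcd(y,P)=1$, then $0\le W(y)\le V$. Hence
$$
f(y)\le V^2\cdot\mathbf 1\{\gcd(y,P)=1\}.\tag{6}
$$

We next bound $\mathbb Ef$ from below. We have $\lambda_r^2\ge1-2\log r/\log R$. Also, for $p\mid P$, the sum of $1/\varphi(r)$ over the divisors $r$ of $P$ that are multiples of $p$ equals $V/p$. Therefore
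$$
\mathbb E\,W^2=\sum_{r\mid P}\frac{\lambda_r^2}{\varphi(r)}\ge V(1-2\sigma).
$$
When $p\mid y$, we have $W(y)=\sum_{r\mid P/p}(\lambda_r-\lambda_{pr})\xi_r(y)$. The sum on the right depends only on $y \bmod P/p$, and $|\lambda_r-\lambda_{pr}|\le\log p/\log R\le1$. By orthogonality,
$$
\mathbb E\big[W^2\mathbf 1_{p\mid y}\big]\le\frac Vp\cdot\frac{\log p}{\log R}.
$$
Summing over $p$ and subtracting gives $\mathbb Ef\ge V(1-3\sigma)\ge V/2$.

Finally, $\lambda_r=0$ for $r\ge R$, so expanding $f$ gives at most $R^2T$ nonzero terms. Each term has absolute value at most $1$, and has a period that is at most $R^2T$ and coprime to $q$. Splitting the range of $t$ into complete periods for each term, we obtain
$$
\sum_{0\le t<X}f(u+qt)=X\,\mathbb Ef+O(R^4T^2)\ge\frac{XV}2-O(T^{50})\ge\frac{XV}4
$$
for large $T$. By (6), at least $X/(4V)\gg X/\log T$ of the numbers $u+qt$ are $T$-rough. ∎
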